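\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title{Gaussian cubature arising from elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $d\ge2$ we construct a family of measures that have Gaussian cubature formulas of all odd degrees and are governed by an elliptic curve instead of the torus of a Lie group. The absolutely continuous part of such a measure lives on the symmetric product of two intervals and contains a pair interaction given by a biquadratic polynomial. A singular part lies on the hypersurface where this interaction has its poles. The orthogonal polynomials are an elliptic form of the hyperoctahedral Hall--Littlewood polynomials. Their norms are products of theta functions, and the nodes are described by elliptic Bethe equations.
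\end{abstract}

\maketitle

\section{Introduction}

Every measure on the line with finite moments and infinite support has a quadrature formula of degree $2n+1$ with $n+1$ nodes. In $d$ variables a formula of that degree needs at least $\binom{n+d}{d}$ nodes, and it is called Gaussian if it has exactly that many. For $d\ge2$ its existence is a heavily overdetermined condition on the moments \cite{DX}, and it is a long-standing problem to find the measures that satisfy it in every degree.

The known answers have two sources. Berens, Schmid and Xu \cite{BSX} symmetrized and antisymmetrized products of one-dimensional Gauss formulas. Li, Sun and Xu \cite{LSX,LX} used the lattices $A_d$. Moody and Patera \cite{MP} extended the second construction to all compact simple Lie groups by weighting the degrees of the variables, and Moody, Motlochov\'a and Patera \cite{MMP} extended it to the hybrid characters. The survey \cite{Xu24} lists just these two families in the plane. The Lie examples have some deformations: Xu \cite{Xu15} found one for $A_2$, and van Diejen and Emsiz \cite{vDE} replaced characters by Hall--Littlewood polynomials, whose cubature nodes solve trigonometric Bethe equations. In the opposite direction, Huang \cite{Hu} has recently found asymptotic obstructions on centrally symmetric convex bodies.

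In this paper we show that Gaussian cubature does not need a product measure or a Weyl alcove. We keep the Weyl group of type $C_d$ and the ordinary total degree, and we replace the circle by a real elliptic curve. The resulting measures exist in every dimension. They are not affine images of the measures of \cite{BSX}, nor of any weight on the region of a Lie group. Along the way we obtain a new family of orthogonal polynomials in $d$ variables, with explicit norms.

Several ideas are borrowed. In one variable our polynomials are Akhiezer's polynomials on two intervals \cite{Ak}. The hyperoctahedral rules of \cite{vDE}, built on Macdonald's polynomials \cite{Mac}, are the trigonometric prototype of ours and the closest earlier work. Elliptic Bethe wave functions of type $A$ go back to Felder and Varchenko \cite{FV}, and Borodin \cite{Bo} proved a biorthogonality for them on nested contours. Nested contours and residues along strings are the method of \cite{HO,BCPS}. Other elliptic functions with hyperoctahedral symmetry occur in \cite{Ra,vDG}. What has to be supplied here is a polynomial basis, a symmetric and positive inner product, and a count of common zeros. The main obstacle is that on a compact curve the interaction is repulsive on one interval and attractive on the other, so that no choice of coupling avoids the poles.

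We do not classify the measures that have Gaussian cubature. That problem remains open, even in the plane.

\section{Overview}

Let $X=(X_1,\dots,X_d)$ be the elementary symmetric functions of $x_1,\dots,x_d$, and put $\Delta=\prod_{i<j}(x_i-x_j)$. The complex polynomials in $X$ of total degree at most $n$ form the space
\[
\Lambda^d_n=\{\text{symmetric polynomials of degree at most $n$ in each $x_i$}\},
\]
of dimension $\binom{n+d}{d}$. We set $\Lambda^0_n=\C$ for all $n$, and $\Lambda^d_{-1}=0$ for $d\ge1$.

The measures of \cite{BSX} are the images under $X$ of
\begin{equation}\label{bsx}
\Delta^{2e}\,d\nu(x_1)\cdots d\nu(x_d),\qquad e\in\{0,1\}.
\end{equation}
For $C_d$ the two hybrid weights of \cite{MMP} have this form with $\nu$ a Chebyshev measure. The short root case has $e=1$ and the long root case has $e=0$. It is the pattern $e=0$ that we deform.

Let $E$ be a union of two disjoint compact intervals, and let $R$ be the monic quartic vanishing at their endpoints. Choose a point $x_0$ in the gap between the intervals, and a real polynomial $A$ of degree $k$ that is positive on $E$. With an immaterial positive constant, put
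\begin{equation}\label{w}
w(x)=\mathrm{const}\cdot\frac{\sqrt{|R(x)|}}{|x-x_0|\,A(x)},\qquad x\in E .
\end{equation}
On the elliptic curve $y^2=R(x)$ the coordinate $x$ is an even elliptic function $x(u)$. For a small real $\gamma$, the values $x(u)$ and $x(u+\gamma)$ are related by a symmetric polynomial $Q$ of degree two in each variable, the Euler--Chasles biquadratic. It is given in \eqref{Q} and is positive on $E\times E$. Put
\[
\Q=\prod_{i<j}Q(x_i,x_j),\qquad \Omega=X(E^d)\subset\R^d .
\]
Then $\Q$ is a polynomial in $X$. The number $\delta>0$ below depends only on $E$, $x_0$ and $A$, and is defined in \eqref{delta}.

\begin{thm}\label{main}
Let $d\ge2$ and $0<\gamma<\delta/(2d)$. There is a compactly supported positive measure $\sigma$ on the real hypersurface $\Q=0$ such that
\begin{equation}\label{mu}
d\mu=\frac{|\Delta|}{\Q}\prod_{i=1}^d w(x_i)\,\mathbf 1_\Omega\,dX+d\sigma
\end{equation}
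has the following properties.
\begin{enumerate}
\item[(i)] Whenever $2n+4>k$, the measure $\mu$ has a cubature formula of degree $2n+1$ with $\binom{n+d}{d}$ real nodes and positive weights.
\item[(ii)] If $k\le5$, it has such a Gaussian formula for every $n\ge0$.
\item[(iii)] It is not an affine image of a measure \eqref{bsx}, nor of any measure whose absolutely continuous part has connected support.
\end{enumerate}
\end{thm}

The whole measure, including $\sigma$, is given by the contour integral \eqref{L}. For $d=2$ we also write $\sigma$ as a density on a conic, in \S\ref{example}, and there it is not zero. The bound on $\gamma$ is a convenient one, and we do not claim that it is optimal.

The proof has three parts. In \S\ref{invariants} we build the orthogonal polynomials by symmetrizing products of theta functions, and we compute their inner products by residues. In \S\ref{zeros} we show that any space of polynomials with the same algebraic shape has commuting truncated multiplication operators. In \S\ref{integration} we combine the two and identify the measure.

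\section{Basics}

\subsection{Theta functions}
Let $\tau=iT$ with $T>0$, and let $\T=\C/(\Z+\tau\Z)$. We write $\theta$ and $\vartheta$ for Jacobi's $\theta_1$ and $\theta_4$ attached to this lattice. Both are real on $\R$. The function $\theta$ is odd, has simple zeros at the lattice points, and is positive on $(0,1)$. The function $\vartheta$ is even, has simple zeros at the translates of $\tau/2$, and is positive on $\R$. They satisfy
\begin{equation}\label{quasi}
\begin{gathered}
\theta(u+1)=-\theta(u),\qquad \vartheta(u+1)=\vartheta(u),\\
\frac{\theta(u+\tau)}{\theta(u)}=\frac{\vartheta(u+\tau)}{\vartheta(u)}=-e^{-\pi i\tau-2\pi iu}.
\end{gathered}
\end{equation}
We abbreviate $\theta(a\pm b)=\theta(a+b)\theta(a-b)$, and likewise for other functions.

\subsection{The two intervals}
For $0<\eta<\frac12$ put
\begin{equation}\label{x}
x(u)=\frac{\theta(u)^2}{\theta(\eta\pm u)},\qquad\text{so that}\quad
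x(u)-x(v)=\frac{\theta(\eta)^2\,\theta(u\pm v)}{\theta(\eta\pm u)\,\theta(\eta\pm v)} .
\end{equation}
The polynomials of degree at most $n$ in $x$ are exactly the even elliptic functions whose only poles are at $\pm\eta$ and have order at most $n$.

The circles $\re u=0$ and $\re u=\frac12$ of $\T$ are mapped two-to-one onto two disjoint real intervals. The strip $0<\re u<\frac12$ is mapped bijectively onto their complement in the Riemann sphere, and the segment $(0,\frac12)+\tau/2$ goes to the gap. By uniformizing $y^2=R(x)$ we may assume, after an affine change of $x$, that these intervals are the given $E$.

Write $x_0=x(\zeta+\tau/2)$ with $0<\zeta<\frac12$. Write the zeros of $A$ as $x(t_1),\dots,x(t_k)$ with $0<\re t_\nu<\frac12$. The non-real zeros come in conjugate pairs, and the number of zeros in the gap is even. So we can and do choose the $t_\nu$ with $t_1+\dots+t_k$ real. Fix $\delta>0$ with
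\begin{equation}\label{delta}
\delta\le\re p\le\tfrac12-\delta\qquad\text{for } p=\eta,\zeta,t_1,\dots,t_k .
\end{equation}
From now on $0<\gamma<\kappa<\delta/(2d)$, where $\kappa$ is auxiliary. Everything below is also used with fewer than $d$ variables, with the same $\gamma$ and $\kappa$.

Let $C$ be the positively oriented boundary of the strip $-\frac12<\re u<0$ of $\T$. It consists of the two circles over $E$. Put
\[
\omega(u)=\frac{\theta(2u)^2}{\theta(u\pm\eta)^3\,\vartheta(u\pm\zeta)\,A(x(u))} .
\]
This is an even elliptic function. It is nonnegative on $\re u=0$ and nonpositive on $\re u=\frac12$, so $\omega\,du/(2\pi i)$ is a positive measure on $C$. Comparing divisors shows that $\omega$ is a constant multiple of $x'(u)^2/((x-x_0)A(x))$. As $x'(u)^2$ is a multiple of $R(x)$, we can fix the constant in \eqref{w} so that
\begin{equation}\label{push}
\frac1{2\pi i}\oint_C\varphi(x(u))\,\omega(u)\,du=2\int_E\varphi\,w\,dx .
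\end{equation}

\subsection{The pair function}
Put
\[
c(u,v)=\frac{\theta(u+\gamma\pm v)}{\theta(u\pm v)} .
\]
This is even and elliptic in $v$. In $u$ it has period $1$, and $c(u+\tau,v)=e^{-4\pi i\gamma}c(u,v)$. By \eqref{x},
\begin{equation}\label{Q}
\begin{aligned}
Q(x(u),x(v))&:=(x(u)-x(v))^2\,c(u,v)\,c(-u,v)\\
&\phantom{:}=\frac{\theta(\eta)^4\,\theta(u+\gamma\pm v)\,\theta(u-\gamma\pm v)}{\theta(\eta\pm u)^2\,\theta(\eta\pm v)^2}
\end{aligned}
\end{equation}
defines a real symmetric polynomial of degree two in each variable. For $u,v\in C$ we have $c(-u,v)=\overline{c(u,v)}$, and the last numerator does not vanish. Hence $Q>0$ on $E\times E$.

\section{$W$-invariant functions on $\T^d$}\label{invariants}

The group $W$ of signed permutations acts on $\T^d$. We write $\Sym\Phi=\sum_{g\in W}\Phi\circ g$. We also write $x_i=x(u_i)$, and $x_{\hat\imath}$ for the list of all variables except $x_i$.

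\subsection{Raising operators}
For $n,r\ge0$ define
\begin{gather*}
\psi_{n,r}(u)=\frac{\theta(u+\eta)^{n+2-k}}{\theta(u-\eta)^n}\cdot
\frac{\vartheta(u+\zeta)\,\vartheta(u-z_{n,r})}{\theta(2u)}\prod_{\nu=1}^k\theta(u+t_\nu),\\
z_{n,r}=\zeta+(2n+2-k)\eta+\sum_\nu t_\nu+2r\gamma\in\R .
\end{gather*}
By \eqref{quasi}, $\psi_{n,r}$ has period $1$ and is multiplied by $e^{4\pi ir\gamma}$ under $u\mapsto u+\tau$. So its product with $r$ factors $c(u,\cdot)$ is elliptic. Throughout this section we assume
\begin{equation}\label{range}
2n+2>k .
\end{equation}
Then $\psi_{n,r}$ has a pole of order $n$ at $\eta$, and a pole of order strictly less than $n$ at $-\eta$. Here zeros count as poles of negative order.

For a symmetric polynomial $f$ in $r$ variables define a function of $r+1$ variables by
\begin{equation}\label{B}
B_nf=\sum_{i=1}^{r+1}\sum_{\epsilon\in\{1,-1\}}\psi_{n,r}(\epsilon u_i)\prod_{j\ne i}c(\epsilon u_i,u_j)\;f(x_{\hat\imath}).
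\end{equation}

\begin{lem}\label{poly}
There is a polynomial $\Psi(x;y_1,\dots,y_r)$, of degree at most $n+r$ in $x$, symmetric in the $y_j$ and of degree at most one in each of them, such that
\begin{equation}\label{BPsi}
B_nf=\sum_{i=1}^{r+1}\frac{\Psi(x_i;x_{\hat\imath})\,f(x_{\hat\imath})}{\prod_{j\ne i}(x_i-x_j)} .
\end{equation}
For any $\Psi$ of this kind, the right side of \eqref{BPsi} maps $\Lambda^r_n$ into $\Lambda^{r+1}_n$.
\end{lem}

\begin{proof}
Consider
\[
\sum_\epsilon\psi_{n,r}(\epsilon u)\prod_{j=1}^r(x(u)-x(u'_j))\,c(\epsilon u,u'_j).
\]
It is even and elliptic in every variable. By \eqref{x}, in $u'_j$ it has at most simple poles, at $\pm\eta$. In $u$ it has poles of order at most $n+r$ at $\pm\eta$. The simple poles at the half-periods cancel, because an even function cannot have a simple pole there. This defines $\Psi$.

The right side of \eqref{BPsi} is symmetric, and multiplying it by the Vandermonde product gives an antisymmetric polynomial. So it is a polynomial. If $f\in\Lambda^r_n$, each of its terms is $O(x_1^n)$ as $x_1\to\infty$.
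\end{proof}

\subsection{Evaluation on strings}
Put $v_p=\eta+(p-1)\gamma$ for $1\le p\le d$. These points lie in $[\delta,\frac12-\frac\delta2)$. For $g\in\Lambda^d_n$ and $1\le m\le d$, define $\ev_mg$ in three steps: multiply $g$ by $\theta(u_1-\eta)^n$, let $u_1\to\eta$, and then put $u_p=v_p$ for $2\le p\le m$. The result lies in $\Lambda^{d-m}_n$.

\begin{lem}\label{string}
Let $0\le l\le m$ and $f\in\Lambda^{d-l}_{n-1}$. If $l<m$ then $\ev_mB_n^lf=0$. If $l=m$ then
\[
\ev_mB_n^mf=\alpha\,f(x_{m+1},\dots,x_d)\prod_{p\le m<j}c(v_p,u_j)
\]
with a constant $\alpha\ne0$. For $A=1$ this constant is positive, and equals
\[
\prod_{q<p\le m}c(v_p,v_q)\prod_{p=2}^m\theta(v_p-\eta)^{-n}
\prod_{p=1}^m\frac{\theta(v_p+\eta)^{n+2}\,\vartheta(v_p+\zeta)\,\vartheta(v_p-z_{n,d-m+p-1})}{\theta(2v_p)} .
\]
\end{lem}

\begin{proof}
A term of $B_n^lf$ is obtained by choosing $l$ distinct variables in order, each with a sign. A chosen variable contributes a factor $\psi$, and a factor $c$ with every variable that is chosen later or not at all. The unchosen variables enter $f$.

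The function $c$ is regular when one argument tends to $\pm\eta$ and the other is generic, and $f$ has degree less than $n$. By \eqref{range}, a term therefore survives the limit $u_1\to\eta$ only if $u_1$ is chosen with a plus sign. The surviving terms are regular at $u_p=v_p$ for $2\le p\le m$. Indeed $v_p\pm v_q$ (for $p\ne q$), $2v_p$ and $v_p\pm\eta$ are not lattice points.

Now
\[
c(v_{p-1},v_p)=0,\qquad c(-v_p,v_{p-1})=0 .
\]
Suppose $u_{p-1}$ is chosen with a plus sign. By the first identity, the term vanishes unless $u_p$ is chosen earlier than $u_{p-1}$. By the second, $u_p$ must then also have a plus sign. So a nonzero term chooses all of $u_m,\dots,u_1$, in this order and with plus signs. This is impossible if $l<m$, and it determines the term if $l=m$.

In that term, $\alpha$ is the product of the $c(v_p,v_q)$ for $q<p$, the $\psi_{n,d-m+p-1}(v_p)$ for $p\ge2$, and the limit of $\theta(u-\eta)^n\psi_{n,d-m}(u)$ at $\eta$. In these factors every argument of $\theta$ has real part in $(0,1)$, and every argument of $\vartheta$ is real. So $\alpha\ne0$, and $\alpha>0$ if $A=1$.
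\end{proof}

\begin{cor}\label{decomp}
We have $\Lambda^d_n=\bigoplus_{l=0}^dB_n^l\Lambda^{d-l}_{n-1}$. In particular
\[
\Lambda^d_n=\Lambda^d_{n-1}\oplus B_n\Lambda^{d-1}_n .
\]
\end{cor}

\begin{proof}
Suppose $\sum_lB_n^lf_l=0$, and let $m$ be the largest index with $f_m\ne0$. Then $m\ge1$, and applying $\ev_m$ gives a contradiction. So the sum is direct and each $B_n^l$ is injective on $\Lambda^{d-l}_{n-1}$. The dimensions agree, as one sees by sorting partitions according to the multiplicity of the part $n$. The second formula follows from the first in $d$ and in $d-1$ variables.
\end{proof}

\subsection{An inner product}
Let $\U_0$ and $\U_1$ be the open annuli of $\T$ on which $\re u$ is within $\delta/2$ of $0$ and of $\frac12$ respectively. Let $\U$ be their union. Put $a_i=(d-i)\kappa$, and let $C_i\subset\U$ be the positively oriented boundary of the strip
\[
S_i=\{-\tfrac12+a_i<\re u<-a_i\}.
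\]
Each $S_i$ contains all the points $-v_p$. The strips are nested in such a way that
\begin{equation}\label{nested}
u_j\in C_j,\ \ i<j\quad\Longrightarrow\quad\gamma+u_j\notin\overline{S_i}\ \text{ and }\ \gamma-u_j\notin\overline{S_i}.
\end{equation}
Define the $W$-invariant elliptic function
\[
M=\prod_i\omega(u_i)\prod_{i<j}\frac1{c(u_i,u_j)\,c(-u_i,u_j)}=\frac{\Delta^2}{\Q}\prod_i\omega(u_i).
\]

Call a meromorphic function $\Phi$ on $\U^d$ \emph{admissible} if, locally,
\[
\Phi\prod_i\theta(2u_i)\Big/\prod_{i<j}c(u_i,u_j)
\]
is holomorphic. In that case $\Sym\Phi$ is holomorphic on $\U^d$, because its possible poles are simple and lie on hypersurfaces fixed by reflections of $W$. Also, the only poles of $\Phi M$ in $\U^d$ are on $u_i=\gamma+u_j$ and $u_i=\gamma-u_j$ with $i<j$. By \eqref{nested} we may define
\[
I_d(\Phi)=\frac1{(2\pi i)^d}\oint_{C_1}\cdots\oint_{C_d}\Phi M\,du_1\cdots du_d .
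\]

The contour is not $W$-invariant, and it cannot be moved to $C^d$ without crossing poles. The following symmetry holds nevertheless.

\begin{lem}\label{symm}
For admissible $\Phi$ and $\Phi'$ we have $I_d(\Phi\Sym\Phi')=I_d(\Phi'\Sym\Phi)$.
\end{lem}

\begin{proof}
We give the interaction on $\U_1$ a coupling $s$ of its own, with $|s|<\kappa$. Let $\mathsf s(u)=\sin(\pi u/\tau)$. Write points of $\U_1$ as $u=\frac12+\tilde u$ with $|\re\tilde u|<\delta/2$, and put
\[
\chi_s(u,v)=\frac{\mathsf s(\tilde u+s\pm\tilde v)}{\mathsf s(\tilde u+\gamma\pm\tilde v)}\qquad\text{for }u,v\in\U_1 .
\]
On the rest of $\U^2$ put $\chi_s=1$. This is a well-defined meromorphic function on $\U^2$. Let $c_s=\chi_sc$. On $\U_1^2$ the zeros of $c$ on $u+\gamma=\pm v$ are replaced by zeros on $u+s=\pm v$, and no other zero or pole changes.

Define $M_s$ by using $c_s$ in place of $c$. It is still $W$-invariant, since $c_s(u,v)c_s(-u,v)$ is symmetric and even in each variable. Put $\Phi_s=\Phi\prod_{i<j}\chi_s(u_i,u_j)$, and define $\Phi'_s$ in the same way. As above, $\Sym\Phi'_s$ is holomorphic, jointly in $u$ and $s$. The poles of $\Phi_sM_s$ are, for $i<j$,
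\[
u_i\mp u_j=\gamma\ \text{ with }u_i,u_j\in\U_0,\qquad
\tilde u_i\mp\tilde u_j=s\ \text{ with }u_i,u_j\in\U_1 .
\]
They miss the contour, since $a_i-a_j\ge\kappa$. Hence
\[
J(s)=\oint_{C_1}\cdots\oint_{C_d}\Phi_s\,(\Sym\Phi'_s)\,M_s\,du
\]
is holomorphic for $|s|<\kappa$.

Now let $-\kappa<s<0$. Replace each $a_i$ by $ta_i$ and let $t$ decrease from $1$ to $0$. On $\U_0$ we have $\re(u_i\mp u_j)\le0<\gamma$ throughout, and on $\U_1$ we have $\re(\tilde u_i\mp\tilde u_j)\ge0>s$. So no pole is met, and $J(s)$ is an integral over $C^d$. Integration over $C^d$ is $W$-invariant, because $u\mapsto-u$ reverses both $du$ and the orientation of each circle. Therefore
\[
J(s)=\frac1{|W|}\oint_{C^d}(\Sym\Phi_s)(\Sym\Phi'_s)\,M_s\,du ,
\]
which is symmetric in $\Phi$ and $\Phi'$. By the identity theorem the symmetry holds for all $|s|<\kappa$. At $s=\gamma$ it is the assertion.
\end{proof}

Let $\psi^0_{n,r}$ denote $\psi_{n,r}$ for $A=1$. The symmetrization of
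\[
\prod_i\psi^0_{0,d-i}(u_i)\prod_{i<j}c(u_i,u_j)
\]
is $B_0^d1$, computed for $A=1$. By Lemmas \ref{poly} and \ref{string} this is a positive constant. Dividing by it, we get an admissible function $\Phi^0_d$ with $\Sym\Phi^0_d=1$. For any $A$, our functional on symmetric polynomials is
\begin{equation}\label{L}
L_d(f)=I_d(\Phi^0_d\,f).
\end{equation}
We let $L_0$ be the identity on $\C$.

\subsection{Orthogonality}

\begin{prop}\label{blocks}
Let $1\le l\le d$ and $0\le m\le l$. Let $f\in\Lambda^{d-l}_{n-1}$ and $f'\in\Lambda^{d-m}_{n-1}$. Then
\[
L_d(B_n^lf\cdot B_n^mf')=\delta_{lm}\,h(n,l,d-l)\,L_{d-l}(ff')
\]
with a constant $h$. For $A=1$,
\begin{equation}\label{h}
h(n,l,r)=\prod_{q<p\le l}c(v_p,v_q)\prod_{p=1}^l
\frac{\vartheta(v_p+z_{n,r+l-p})\,\vartheta(v_p-z_{n,r+p-1})}{\theta'(0)\,\theta(2v_p)}>0 .
\end{equation}
\end{prop}

\begin{proof}
The function
\[
\Phi=\prod_{i\le l}\Big(\psi_{n,d-i}(u_i)\prod_{j>i}c(u_i,u_j)\Big)\cdot(\Phi^0_{d-l}f)(u_{l+1},\dots,u_d)
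\]
is elliptic and admissible, and $\Sym\Phi=B_n^lf$. Let $g\in\Lambda^d_n$. Applying Lemma \ref{symm} to $\Phi^0_d$ and $\Phi g$ gives
\[
L_d(B_n^lf\cdot g)=I_d(\Phi g).
\]
We integrate over $u_1,\dots,u_l$ in this order, by summing residues in the strips $S_p$.

In $\Phi M$, the variable $u_p$ with $p\le l$ occurs only in the factors $1/c(-u_i,u_j)$ and in
\begin{equation}\label{psiomega}
(\psi_{n,d-p}\,\omega)(u)=\mathrm{const}\cdot\frac{\theta(2u)\,\theta(u+\eta)^{n-1}\,\vartheta(u-z_{n,d-p})}
{\theta(u-\eta)^{n+3-k}\,\vartheta(u-\zeta)\prod_\nu\theta(u-t_\nu)} .
\end{equation}
The constant is $1$ for $A=1$. The function \eqref{psiomega} has no pole in $S_p$ except possibly at $-\eta$. By \eqref{nested}, the factors $1/c(-u_p,u_j)$ with $j>p$ have no poles for $u_p\in S_p$.

For $u_1$ the only pole is thus at $-\eta$. It is at most simple, because $g$ has a pole of order at most $n$ there. Since $g$ is even in $u_1$, the residue is a constant multiple of $\ev_1g/\prod_{j>1}c(v_1,u_j)$.

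Suppose that the residues at $u_q=-v_q$ have been taken for all $q<p$. They leave $\ev_{p-1}g$, which has degree at most $n$ in $x_p$, together with the telescoping product
\[
\prod_{q<p}\frac1{c(v_q,u_p)}=\frac{\theta(\eta\pm u_p)}{\theta(v_p\pm u_p)} .
\]
Its zero at $-\eta$ removes the pole there. The only pole in $S_p$ is now the simple pole at $u_p=-v_p$, and its residue replaces $\ev_{p-1}g$ by $\ev_pg$.

The contours $C_{l+1},\dots,C_d$ are those of $I_{d-l}$. So after $l$ steps
\begin{equation}\label{reduce}
I_d(\Phi g)=\beta\,I_{d-l}\bigg(\Phi^0_{d-l}\,f\,\frac{\ev_lg}{\prod_{p\le l<j}c(v_p,u_j)}\bigg),
\end{equation}
where $\beta$ is a constant. For $A=1$ we read off from \eqref{psiomega}, using the oddness of $\theta$, that
\[
\beta=\prod_{p=2}^l\theta(v_p-\eta)^n\prod_{p=1}^l
\frac{\vartheta(v_p+z_{n,d-p})}{\theta'(0)\,\theta(v_p+\eta)^{n+2}\,\vartheta(v_p+\zeta)} .
\]
Now take $g=B_n^mf'$. By Lemma \ref{string}, the quotient in \eqref{reduce} is $0$ if $m<l$, and it is $\alpha f'$ if $m=l$. Thus $h=\alpha\beta$.
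\end{proof}

\begin{thm}\label{orth}
Let $A=1$. For a partition $\lambda_1\ge\dots\ge\lambda_d\ge0$ put
\[
P_\lambda=B_{\lambda_1}\cdots B_{\lambda_d}1
=\Sym\Big(\prod_i\psi_{\lambda_i,d-i}(u_i)\prod_{i<j}c(u_i,u_j)\Big).
\]
The $P_\lambda$ with $\lambda_1\le n$ are real polynomials and form a basis of $\Lambda^d_n$. They satisfy
\[
L_d(P_\lambda P_{\lambda'})=\delta_{\lambda\lambda'}N_\lambda,\qquad
N_\lambda=\prod_j h(j,l_j,r_j)>0 .
\]
Here $j$ runs over the distinct parts of $\lambda$, zero included. The number $l_j$ is the multiplicity of $j$, and $r_j$ is the number of parts smaller than $j$.
\end{thm}

\begin{proof}
Condition \eqref{range} holds for all $n\ge0$. The $P_\lambda$ are real because all the terms are real for real $u$. They form a basis by Corollary \ref{decomp}.

Let $n$ be the largest part occurring in $\lambda$ or $\lambda'$, and let $l$ and $m$ be its multiplicities in the two partitions. We may assume $l\ge m$. Proposition \ref{blocks} then gives zero if $l>m$. If $l=m$ it reduces the claim to $d-l$ variables.
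\end{proof}

\begin{prop}\label{positive}
For every $A$, the functional $L_d$ is real, and $L_d(f^2)>0$ for every real polynomial $f\ne0$.
\end{prop}

\begin{proof}
Let $L^0$ be the functional for $A=1$, taken on the same contours. It has both properties by Theorem \ref{orth}. The set $K=x(\overline{\U})$ consists of two disjoint closed topological discs. It is symmetric about the real axis and has connected complement, and $A$ has no zeros on it. By Runge's theorem there are real polynomials $b_j$ converging uniformly on $K$ to the branch of $A^{-1/2}$ that is positive on $E$. By \eqref{L},
\[
L_d(f)=\lim_{j\to\infty}L^0\Big(f\prod_ib_j(x_i)^2\Big).
\]
So $L_d$ is real and $L_d(f^2)\ge0$. If $L_d(f^2)=0$, the Cauchy--Schwarz inequality gives $L^0(f^2)=L_d\big(f\cdot f\prod_iA(x_i)\big)=0$. Hence $f=0$.
\end{proof}

\section{Common zeros}\label{zeros}

The next proposition is pure algebra and uses no theta functions. Fix $n\ge0$. Let $\Psi(x;y_1,\dots,y_{d-1})$ be a polynomial of degree at most $n+d$ in $x$, symmetric in the $y_j$ and of degree at most one in each. Let $V_\Psi\subset\Lambda^d_{n+1}$ be the image of $\Lambda^{d-1}_{n+1}$ under the right side of \eqref{BPsi}.

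\begin{prop}\label{commute}
Suppose that $\Lambda^d_{n+1}=\Lambda^d_n\oplus V_\Psi$, and let $\pi$ be the projection onto $\Lambda^d_n$ along $V_\Psi$. Then the operators $T_rg=\pi(X_rg)$ on $\Lambda^d_n$, $1\le r\le d$, commute.
\end{prop}

\begin{proof}
The hypothesis says that the induced map $\Lambda^{d-1}_{n+1}\to\Lambda^d_{n+1}/\Lambda^d_n$ is bijective. The two spaces have equal dimension, so this is the nonvanishing of a determinant that is polynomial in the coefficients of $\Psi$. Where it does not vanish, the entries of the $T_r$ are rational functions of those coefficients. It therefore suffices to prove the proposition on a nonempty open set of $\Psi$.

Start from $\Psi=\rho(x)$, where $\rho$ is monic of degree $n+d$ with simple roots. The coefficient of $x_1^{n+1}$ in the image of $f$ is then $f$ itself. So the hypothesis holds for this $\Psi$ and for all nearby ones. Consider the system
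\begin{equation}\label{system}
\Psi(x_i;x_{\hat\imath})=0,\qquad i=1,\dots,d .
\end{equation}
For $\Psi=\rho$, every set of $d$ distinct roots of $\rho$ is a solution. The Jacobian matrix there is $\operatorname{diag}(\rho'(x_i))$, which is invertible. Hence for all nearby $\Psi$ the system has $\binom{n+d}{d}$ solutions with pairwise distinct $x_i$, and these give distinct points $X$.

Every element of $V_\Psi$ vanishes at these points. So evaluation at each of them is a nonzero linear form on $\Lambda^d_n$, and it is a common eigenvector of the transposes of the $T_r$ with joint eigenvalue $X$. These eigenvalues are distinct and their number is $\dim\Lambda^d_n$. Thus the $T_r$ are simultaneously diagonalizable.
\end{proof}

\section{Integration formulas}\label{integration}

\subsection{The cubature formulas}
We now write $L$ for $L_d$.

\begin{thm}\label{cubature}
Let $n\ge0$ and $2n+4>k$. The polynomials of $V=B_{n+1}\Lambda^{d-1}_{n+1}$ have exactly $\binom{n+d}{d}$ common zeros $X^{(j)}$ in $\C^d$, and all of these are real. There are numbers $w_j>0$ such that
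\begin{equation}\label{rule}
L(f)=\sum_jw_jf(X^{(j)})\qquad\text{for all }f\in\Lambda^d_{2n+1}.
\end{equation}
For $A=1$ the weights are given by $w_j^{-1}=\sum_{\lambda_1\le n}P_\lambda(X^{(j)})^2/N_\lambda$.
\end{thm}

\begin{proof}
Condition \eqref{range} holds for $n+1$. By Corollary \ref{decomp} and Proposition \ref{blocks}, $V$ is a complement of $\Lambda^d_n$ in $\Lambda^d_{n+1}$ and is orthogonal to it for the form $\langle f,g\rangle=L(fg)$. This form is positive definite on real polynomials by Proposition \ref{positive}. So $\pi$ is the orthogonal projection, and the $T_r$ are real symmetric operators. They commute by Lemma \ref{poly} and Proposition \ref{commute}.

The rest is the standard argument \cite{DX}. Let $\varphi_j$ be a real orthonormal basis of common eigenvectors, with joint eigenvalues $X^{(j)}\in\R^d$. Put $w_j=\langle1,\varphi_j\rangle^2$. For $g\in\Lambda^d_{n+1}$ we have $g(T)1=\pi g$. If also $g'\in\Lambda^d_n$, then
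\[
L(gg')=\langle\pi g,g'\rangle=\langle(gg')(T)1,1\rangle=\sum_jw_j\,(gg')(X^{(j)}).
\]
Such products span $\Lambda^d_{2n+1}$, which proves \eqref{rule}.

If two nodes coincided or a weight vanished, some real $g\in\Lambda^d_n\setminus\{0\}$ would vanish at all nodes of nonzero weight. This would give $L(g^2)=0$. So the nodes are distinct and the weights are positive. For $g\in V$ we have $g(T)1=0$, so $g$ vanishes at every node. Conversely, a common zero of $V$ is a joint eigenvalue of the $T_r$, as in the proof of Proposition \ref{commute}.

Finally, for $A=1$ the square matrix $\big(\sqrt{w_j/N_\lambda}\,P_\lambda(X^{(j)})\big)$ is orthogonal by \eqref{rule}. This gives the formula for $w_j$.
\end{proof}

\begin{remark}
A point with pairwise distinct $x_i$ is a node if and only if it satisfies \eqref{system}. To see this, apply $B_{n+1}$ to the polynomials $\prod_j(y_j-x_i)$. Where no factor has a zero or a pole and no $u_i$ is a half-period, \eqref{system} is the system of Bethe equations
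\begin{multline*}
\Big(\frac{\theta(u_i+\eta)}{\theta(u_i-\eta)}\Big)^{2n+4-k}
\frac{\vartheta(u_i+\zeta)\,\vartheta(u_i-z)}{\vartheta(u_i-\zeta)\,\vartheta(u_i+z)}\\
\times\prod_\nu\frac{\theta(u_i+t_\nu)}{\theta(u_i-t_\nu)}
\prod_{j\ne i}\frac{\theta(u_i+\gamma\pm u_j)}{\theta(u_i-\gamma\pm u_j)}=1,
\end{multline*}
with $z=z_{n+1,d-1}$. These take the place of the condition in \cite{MP,MMP} that a node be an element of finite order.
\end{remark}

\subsection{The measure}

\begin{proof}[Proof of Theorem \ref{main}]
The formulas \eqref{rule} are positive measures on $\R^d$, and each of their moments is eventually equal to the corresponding moment of $L$. A subsequence therefore converges weakly to a positive measure $\mu$ with $\int f\,d\mu=L(f)$ for all polynomials $f$. By \eqref{L}, $|L(f)|$ is at most a constant times the maximum of $|f|$ on a fixed compact subset of $\C^d$. Taking for $f$ the even powers of the $X_r$ shows that $\mu$ has compact support.

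The function $\Phi^0_dM\Q=\Phi^0_d\Delta^2\prod_i\omega(u_i)$ is holomorphic on $\U^d$. So in $L(\Q f)$ all contours can be moved to $C$. Averaging over $W$, and using $\Sym\Phi^0_d=1$ and \eqref{push}, we get
\[
\int f\,\Q\,d\mu=\frac1{d!}\int_{E^d}f\,\Delta^2\prod_iw(x_i)\,dx=\int_\Omega f\,|\Delta|\prod_iw(x_i)\,dX .
\]
A compactly supported signed measure is determined by its moments, and $\Q>0$ on $\Omega$. Hence the restriction of $\mu$ to $\{\Q\ne0\}$ is the first term of \eqref{mu}. Let $\sigma$ be its restriction to $\{\Q=0\}$.

Part (i) is now Theorem \ref{cubature}. If $k\le5$ it covers every $n\ge1$. For $n=0$ the centre of mass of $\mu$ is the single node. This proves (ii).

For (iii), the absolutely continuous part of $\mu$ has support $\Omega$, which has $d+1$ components. This gives the second assertion. Suppose now that an affine map carries $\mu$ to a measure \eqref{bsx}. The absolutely continuous part of the latter has support $X(E_1^d)$ for some closed $E_1\subset\R$, and density proportional to $|\Delta|^{2e-1}\prod_i\nu'(x_i)$.

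Away from the discriminant hypersurface $\mathcal D$, the set $X(E_1^d)$ is locally a product in the coordinates $x_i$. Where it is bounded by a smooth hypersurface, that hypersurface therefore has the form $x_i=\mathrm{const}$, which is a hyperplane in $X$. But $\partial\Omega$ contains a smooth open piece of $\mathcal D$, and $\mathcal D$ is irreducible and not a hyperplane. So the affine map preserves $\mathcal D$. It then preserves the points of highest multiplicity of $\mathcal D$, which form the rational normal curve $x_1=\dots=x_d$. Hence it is induced by an affine change of the variable $x$.

Comparing densities now gives $Q(x,y)=(x-y)^{2-2e}a(x)b(y)$ for some rational functions $a$ and $b$. This is impossible, since $Q$ vanishes on the curve $(x(u),x(u+\gamma))$, which is neither the diagonal nor parallel to an axis.
\end{proof}

\begin{remark}
Fix $E$ and $x_0$, and take $\delta$ so that the inequalities \eqref{delta} are strict for $\eta$ and $\zeta$. Fix $\gamma<\delta/(2d)$. The polynomials $A$ allowed by \eqref{delta} include all those that are positive on $E$ and have no zeros in a certain bounded neighbourhood of $E$. Among them are the Taylor polynomials of high order of $e^{q}$, for any real polynomial $q$. So the allowed $A$ are uniformly dense in the positive continuous functions on $E$. Each of them gives Gaussian cubature in all large degrees.
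\end{remark}

\section{Approximating functions}

The nodes lie in the convex hull $H$ of the support of $\mu$, since $X_r^{(j)}=\int X_r\varphi_j^2\,d\mu$. No nonzero element of $\Lambda^d_n$ vanishes at all of them. So each continuous function $f$ on $H$ has a unique interpolant $\mathcal I_nf\in\Lambda^d_n$ at the nodes. For $A=1$ it is
\[
\mathcal I_nf=\sum_{\lambda_1\le n}\frac1{N_\lambda}\Big(\sum_jw_jf(X^{(j)})P_\lambda(X^{(j)})\Big)P_\lambda .
\]
By \eqref{rule}, $\|\mathcal I_nf\|_{L^2(\mu)}\le L(1)^{1/2}\max_H|f|$. As in the classical argument of Erd\H os and Tur\'an, it follows that
\[
\|f-\mathcal I_nf\|_{L^2(\mu)}\le2L(1)^{1/2}\min_{g\in\Lambda^d_n}\max_H|f-g| .
\]

\section{Example: two variables}\label{example}

For $d=2$ the region $\Omega$ consists of two curved triangles along the parabola $X_1^2=4X_2$, and one quadrilateral. The curve $\Q=0$ is a conic. We compute $\sigma$ by moving the contour $C_1$ to $C=C_2$. After averaging over $W$, the integral over $C^2$ is the first term of \eqref{mu}.

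Poles are crossed only when $u_2=v$ lies on the circle $\re v=-\frac12$. They are at $u_1=\gamma+v$ and $u_1=\gamma-v$. The residue of $M$ at the first is
\[
m(v)=\frac{\theta(\gamma)^2}{\theta'(0)\,\theta(2\gamma)}\cdot
\frac{\omega(v)\,\omega(v+\gamma)\,\theta(2v+\gamma)^2}{\theta(2v)\,\theta(2v+2\gamma)},
\]
and at the second it is $m(-v)$. Substituting $v\mapsto-v$ in the second contribution, we are left with the integral of
\[
\big(\Phi^0_2(v+\gamma,v)+\Phi^0_2(v+\gamma,-v)\big)\,m(v)\,f,
\]
where $f$ is evaluated at $x_1=x(v+\gamma)$, $x_2=x(v)$. This integrand is holomorphic for $v$ and $v+\gamma$ in $\U_1$. Move the circle to $\re v=-\frac12-\frac\gamma2$ and average under $v\mapsto-\gamma-v$, which preserves $m$ and $f$. This produces four of the eight terms of $\Sym\Phi^0_2=1$ at $(v+\gamma,v)$. The other four vanish there, because $c(v,v+\gamma)=c(-v-\gamma,v)=0$.

On the new circle $x(v+\gamma)=\overline{x(v)}$. With $v=-\frac12-\frac\gamma2+iy$, the result is
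\[
\int f\,d\sigma=\frac{\theta(\gamma)^2}{4\pi\,\theta'(0)\,\theta(2\gamma)}
\int_0^Tf\big(2\re x(v),\,|x(v)|^2\big)
\left|\frac{\omega(v)\,\theta(2iy)}{\theta(2v)}\right|^2dy .
\]
So $\sigma$ is a nonzero positive measure on an arc of the conic. This arc joins two points of the parabola through the region where $x_1$ and $x_2$ are complex conjugate. It carries the bound pairs that form over the attractive interval.

\end{document}
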